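\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the classification of $L$-space pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman and Moore determined which pretzel knots have $L$-space surgeries. We give a short proof of their theorem, based on the first few terms of a closed formula for the Alexander polynomial. It uses neither the classification of fibered pretzel links nor any computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$L$-space} is a rational homology sphere $Y$ for which the Heegaard Floer group $\widehat{HF}(Y)$ has the least possible rank, $|H_1(Y;\Z)|$. Lens spaces are the basic examples. We call $K\subset S^3$ an \emph{$L$-space knot} if some non-trivial surgery on $K$, of either sign, is an $L$-space. Knot Floer homology places strong restrictions on such a knot. It is fibered, the coefficients of its Alexander polynomial lie in $\{-1,0,1\}$, and its slice genus is at least the degree of that polynomial.

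We show that these three restrictions lead quickly to the classification of $L$-space pretzel knots. Write $(n_1,\dots,n_r)$ for the pretzel link whose $i$th tangle is a column of $n_i$ half-twists, and $T(a,b)$ for a torus link.

\begin{theorem}[Lidman--Moore \cite{LM}]\label{thm:main}
A pretzel knot is an $L$-space knot if and only if, up to mirroring, it is isotopic to $(-2,3,q)$ with $q\geq 1$ odd or to $T(2,2n+1)$ with $n\geq 0$.
\end{theorem}

The knots listed are known to be $L$-space knots. Torus knots have lens space surgeries \cite{Moser}, and this covers $(-2,3,q)$ for $q=1,3,5$, which are $T(2,5)$, $T(3,4)$ and $T(3,5)$. For odd $q\geq 7$, the $(2q+4)$-surgery on $(-2,3,q)$ is an $L$-space \cite[Section 2]{OS05}. Our task is the converse.

The proof in \cite{LM} goes through the cases of Gabai's classification of fibered pretzel links \cite{Gabai}. It counts Kauffman states or estimates the determinant in each case, and finishes with machine computations of several Alexander polynomials and of the knot Floer homology of $(3,-5,3,-2)$. Baker and Moore \cite{BM} extended the theorem to Montesinos knots, using contact geometry and the Hirasawa--Murasugi classification of fibered Montesinos knots \cite{HM}. They invoke \cite{LM} for one family, and indicate how further determinant and polynomial calculations could replace it. Lidman, Moore and Zibrowius \cite{LMZ} used immersed curve invariants of tangles to show that $L$-space knots have no essential Conway spheres, which excludes pretzel knots with four or more $|n_i|\geq 2$.

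We do not begin by deciding which knots are fibered. Instead we expand the Alexander polynomial as a power series whose coefficients count tangles. The first five coefficients leave only the knots of Theorem~\ref{thm:main} and two other families. One family is not fibered, by a word-length argument in a free group. The other has slice genus too small, by a single band move.

\begin{remark}
The individual tools come from earlier work. Formulas equivalent to those of Lemma~\ref{lem:formula} were given by Belousov \cite{Belousov}, following special cases in \cite{Hironaka, KL}; we include a short derivation. Ichihara and Jong \cite{IJ} examined the lowest coefficients of $\Delta_K(-t)$ for the knots $(-1,2n,p,q)$, and the last step of Lemma~\ref{lem:unbalanced} recovers part of their calculation. Lemma~\ref{lem:notfibered} is a special case of \cite[Theorem 6.7]{Gabai}, which we prove directly by the classical method of Neuwirth \cite{Neuwirth}; compare Crowell and Trotter \cite{CT}. The band move is standard \cite[Section 2]{Lecuona}, and Ozsv\'ath and Szab\'o \cite{OS05} already used the slice genus to exclude a knot, $10_{132}$, that passes the polynomial test. Our contribution is the argument that treats all pretzel knots with these tools alone.
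\end{remark}

\section{Background}

Let $\Delta_K(t)$ be the symmetrized Alexander polynomial of $K$, let $\deg\Delta_K$ be its highest exponent, and let $g_4(K)$ be the smooth slice genus. The following is all that we need from Floer homology.

\begin{theorem}\label{thm:input}
Let $K$ be an $L$-space knot. Then:
\begin{enumerate}
\item every coefficient of $\Delta_K$ is $-1$, $0$ or $1$ \cite[Corollary 1.3]{OS05};
\item $g_4(K)\geq \deg\Delta_K$ \cite[Corollary 1.6]{OS05};
\item $K$ is fibered \cite{Ghiggini}, \cite[Corollary 1.3]{Ni}.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are stated in \cite{OS05} for integral surgeries. This suffices, since a knot with an $L$-space surgery has an integral one \cite[Proposition 9.6]{OS11}. We refer to (1) as the \emph{coefficient bound}. It applies equally to $\Delta_K(-u)$, and the variable $u=-t$ will be more convenient. The symbol $\doteq$ denotes equality up to a factor $\pm u^j$.

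\subsection{Pretzel presentations}\label{sec:presentations}

We use $n_i$ also as the name of the $i$th tangle, and call $|n_i|$ its \emph{length}. Our convention is that a tangle with $n_i>0$ has positive crossings when its strands are \emph{parallel}, that is, both directed up or both directed down. Mirroring negates every $n_i$. The link $(n_1,\dots,n_r)$ is a knot exactly when one $n_i$ is even and the rest are odd, or when $r$ and all the $n_i$ are odd. The following standard moves preserve its isotopy type.
\begin{enumerate}
\item[(a)] The tangles may be permuted cyclically or listed in reverse.
\item[(b)] A tangle $\pm1$ may be flyped to any position, and a pair $1,-1$ may then be deleted.
\item[(c)] A tangle $\pm 2$ may be exchanged for the two tangles $\mp2,\pm1$, since $\frac12=-\frac12+1$.
\end{enumerate}

Let $K$ be an $L$-space pretzel knot. If some $n_i=0$, then $K$ is the connected sum of the $T(2,n_j)$ with $j\neq i$, and
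\[
\Delta_K(-u)\doteq\prod_{j\neq i}\big(1+u+\dots+u^{|n_j|-1}\big).
\]
The coefficient of $u$ is the number of non-trivial summands, so $K$ is some $T(2,2n+1)$.

Otherwise, apply (c) once if $r$ is odd and some $n_i=\pm2$, and then delete pairs $1,-1$ for as long as possible. If $r\leq 2$ afterwards, then $K$ is the unknot or $T(2,n_1+n_2)$. We may therefore assume from now on that \emph{$r\geq3$, no $n_i$ is zero, and $1$ and $-1$ do not both occur}, and that $K$ has one of the following types.
\begin{itemize}
\item[] \textbf{Type 1:} $r$ and all the $n_i$ are odd.
\item[] \textbf{Type 2:} $r$ is odd, $n_1,\dots,n_{r-1}$ are odd, and $n_r=2k$ with $|k|\geq2$.
\item[] \textbf{Type 3:} $r$ is even and exactly one $n_i$ is even.
\end{itemize}
These assumptions are preserved by mirroring. The names follow \cite{Gabai, LM}, except that move (c) has transferred some knots from Type 2 to Type 3.

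In Type 1 the strands of every tangle are antiparallel. In Type 3 the strands of every tangle are parallel, with successive tangles directed alternately down and up. In Type 2 the first $r-1$ tangles are oriented as in Type 3, and the strands of the last are antiparallel.

\subsection{A formula for the Alexander polynomial}

Given non-zero integers $n_1,\dots,n_s$, put
\[
Q=\prod_{i=1}^s\frac{1-u^{|n_i|}}{1-u},\qquad
S=\frac12\sum_{i=1}^s\frac{1+u^{n_i}}{1-u^{n_i}}.
\]

\begin{lemma}\label{lem:formula}
Let $K=(n_1,\dots,n_r)$.
\begin{enumerate}
\item If $K$ has Type 1 and $n_i=2k_i+1$, then
\[
\Delta_K(-u)\doteq\frac{\prod_i\big(k_i+1+k_iu\big)-\prod_i\big(k_i+(k_i+1)u\big)}{1-u}.
\]
\item If $K$ has Type 2, and $Q,S$ are formed from $n_1,\dots,n_{r-1}$, then
\[
\Delta_K(-u)\doteq Q\cdot\big(u+k(1-u^2)S\big).
\]
\item If $K$ has Type 3, and $Q,S$ are formed from $n_1,\dots,n_r$, then
\[
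\Delta_K(-u)=\pm u^{-w/2}(1-u)QS,\qquad\text{where } w=1+\sum_i(|n_i|-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Set $u=-x^2$ and $z=x-x^{-1}$. The Conway polynomial satisfies $\nabla(L_+)-\nabla(L_-)=z\nabla(L_0)$, and $\nabla(K)=\Delta_K(-u)$ for a knot. Define
\[
[n]=\frac{x^n-(-x)^{-n}}{x+x^{-1}},\qquad \langle n\rangle=\frac{x^n+(-x)^{-n}}{2}.
\]
Both solve the recurrence $f(n+1)-f(n-1)=zf(n)$, and $[n]$ is the Conway polynomial of the closed two-strand braid $T(2,n)$.

(1) Smoothing a crossing in an antiparallel tangle deletes that tangle. Hence $\nabla(K)$ is an affine function of each $k_i\in\Z$ separately. We claim that
\[
(x+x^{-1})\nabla(K)=\prod_i\big((k_i+1)x-k_ix^{-1}\big)+\prod_i\big((k_i+1)x^{-1}-k_ix\big).
\]
The right side is also affine in each $k_i$, so it is enough to take all $k_i\in\{0,-1\}$. Then $K$ is $T(2,\pm N)$ with $N=\sum n_i$ odd, and both sides are $x^N+x^{-N}$. Multiplying by $x^r$ gives (1).

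(3) Let $s$ be even, let $n_1,\dots,n_s$ be any integers, and direct the tangles alternately down and up. We claim that
\begin{equation}\label{eq:parallel}
\nabla(n_1,\dots,n_s)=\sum_i\langle n_i\rangle\prod_{j\neq i}[n_j].
\end{equation}
Both sides satisfy the recurrence above in each $n_i$, so it is enough to take all $n_i\in\{0,1\}$. If some $n_i=0$, the link is the connected sum of the other $T(2,n_j)$, and both sides are $\prod_{j\neq i}[n_j]$. If all $n_i=1$, the link bounds a twisted annulus and has linking number $s/2$, and both sides are $sz/2$. This proves \eqref{eq:parallel}. For $n\neq0$ we have
\[
[n]=\pm x^{1-|n|}\,\frac{1-u^{|n|}}{1-u},\qquad
\frac{\langle n\rangle}{[n]}=-\frac{1-u}{2x}\cdot\frac{1+u^n}{1-u^n}.
\]
So when no $n_i$ is zero, \eqref{eq:parallel} reads
\begin{equation}\label{eq:factored}
\nabla(n_1,\dots,n_s)=-x^{-1}(1-u)\,S\prod_i[n_i]=\pm x^{-w}(1-u)QS.
\end{equation}
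In Type 3 the integer $w$ is even, and this is (3).

(2) Raising $n_r$ by two changes a positive crossing to a negative one, and smoothing that crossing deletes the last tangle. When $n_r=0$ we have a connected sum. Therefore
\[
\nabla(K)=\prod_{i<r}[n_i]-kz\,\nabla(n_1,\dots,n_{r-1}).
\]
Now substitute \eqref{eq:factored} and $zx^{-1}=(1+u)/u$.
\end{proof}

\subsection{Counting tangles}

For the list $n_1,\dots,n_s$ from which $Q$ and $S$ are formed, define
\[
e_j=\#\{i: n_i=j\}-\#\{i:n_i=-j\}\quad(j\geq1),\qquad d=\frac12\sum_{j\geq 1} e_j.
\]
Thus $2d$ is the number of positive tangles minus the number of negative ones. In Types 2 and 3 the number $s$ is even, so $d$ is an integer. Since $1$ and $-1$ do not both occur, exactly $|e_1|$ tangles have length one. The definitions of $Q$ and $S$ give
\begin{equation}\label{eq:series}
Q=1+(s-|e_1|)u+O(u^2),\qquad S=d+\sum_{j\geq1}e_j\,\frac{u^j}{1-u^j}.
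\end{equation}
Mirroring fixes $Q$ and negates $S$, $d$ and every $e_j$.

\section{Type 1 knots}

We separate the knots which have a tangle of length one from those which do not.

\begin{lemma}\label{lem:type1}
A Type 1 $L$-space knot with a tangle of length one is some $T(2,2n+1)$.
\end{lemma}

\begin{proof}
After mirroring, $\ell\geq1$ tangles equal $1$ and none equals $-1$. In Lemma~\ref{lem:formula}(1) the second product is then divisible by $u$, so the constant term is $\prod(k_i+1)\neq0$. By the coefficient bound each $k_i+1=\pm1$, that is, each $n_i$ is $1$ or $-3$. If $h$ tangles equal $-3$, then
\[
\Delta_K(-u)\doteq\frac{(1+2u)^h-u^\ell(2+u)^h}{1-u}.
\]
If $\ell\geq2$, the coefficient of $u$ is $1+2h$. So $h=0$, and $K$ is $T(2,\ell)$ up to mirroring. If $\ell=1$, then $h=r-1\geq2$ is even and the coefficient of $u$ is $1+2h-2^h$. This is at most $-7$ for $h\geq4$. So $h=2$ and $K=(1,-3,-3)$, which is a trefoil.
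\end{proof}

\begin{lemma}\label{lem:notfibered}
A Type 1 knot with no tangle of length one is not fibered, and so is not an $L$-space knot.
\end{lemma}

\begin{proof}
Let $F$ be the Seifert surface made of a top disk and a bottom disk in the projection sphere $\Sigma$, joined by $r$ twisted bands. It retracts to a graph $\Theta\subset\Sigma$ with two vertices and edges $b_1,\dots,b_r$, the cores of the bands directed from top to bottom. The exterior $X$ of $F$ is homotopy equivalent to the dual graph $\Gamma$, which has a vertex for each ball of $S^3\smallsetminus\Sigma$ and an edge for each region of $\Sigma\smallsetminus\Theta$. Call these edges $y_1,\dots,y_r$, where $b_i$ lies between the regions $y_i$ and $y_{i+1}$, with indices modulo $r$.

Fix a side of $F$. The push-off of $b_i$ to that side makes $|n_i|$ half-turns about $b_i$. It crosses $\Sigma$ once in each half-turn, alternately in the two adjacent regions. It therefore gives a reduced path $v_i$ in $\Gamma$, of length $|n_i|\geq3$, which alternates between $y_i$ and $y_{i+1}$. Since $r\geq3$, any two consecutive edges of $v_i$ determine $i$. Hence for $i\neq j$, at most one pair of edges cancels in $v_iv_j^{-1}$ or in $v_i^{-1}v_j$.

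A non-trivial element of $\pi_1(F)$ is a path $b_{i_1}b_{i_2}^{-1}b_{i_3}\cdots$ with $N\geq2$ edges and with consecutive indices distinct. In its push-off $v_{i_1}v_{i_2}^{-1}v_{i_3}\cdots$, each factor loses at most its two end edges and keeps its middle. The reduced length is thus at least $3N-2(N-1)\geq4$. It follows that both push-off maps $\pi_1(F)\to\pi_1(X)$ are injective. Neither is surjective, because $\Gamma$ has reduced loops of length two.

The infinite cyclic cover of the knot exterior is a chain of copies of $X$ glued along copies of $F$. By van Kampen's theorem, adding a copy of $X$ to a finite subchain amalgamates its group with $\pi_1(X)$ along a proper subgroup of $\pi_1(X)$. The fundamental group of the cover is then a strictly increasing union of subgroups, so it is not finitely generated. For a fibered knot, this group would be that of the compact fiber.
\end{proof}

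\section{Type 2 knots}

\begin{lemma}\label{lem:type2}
No Type 2 knot is an $L$-space knot.
\end{lemma}

\begin{proof}
Suppose that $K$ is one, and put $s=r-1\geq2$. The polynomial in Lemma~\ref{lem:formula}(2) has constant term $kd$. As $|k|\geq2$, the coefficient bound gives $d=0$. Also $e_2=0$, since $n_1,\dots,n_s$ are odd. By \eqref{eq:series},
\[
\Delta_K(-u)\doteq\big(1+(s-|e_1|)u+\cdots\big)\big((1+ke_1)u+ke_1u^2+\cdots\big).
\]
The coefficient of $u$ is $1+ke_1$, so either $e_1=0$, or $ke_1=-2$ and $|e_1|=1$. The coefficient of $u^2$ is $s$ in the first case and $-(s+1)$ in the second. Both violate the coefficient bound.
\end{proof}

\section{Type 3 knots}

Here $r\geq4$, and by \eqref{eq:series} the polynomial to be examined is
\begin{equation}\label{eq:type3}
(1-u)QS=\Big(1+(r-1-|e_1|)u+\cdots\Big)\Big(d+\sum_{j\geq1}e_j\,\frac{u^j}{1-u^j}\Big).
\end{equation}
We call $K$ \emph{balanced} if $d=0$, and \emph{unbalanced} otherwise.

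\subsection{Unbalanced knots}

\begin{lemma}\label{lem:unbalanced}
Up to mirroring, an unbalanced Type 3 $L$-space knot is $(-2,3,q)$ with $q\geq3$ odd.
\end{lemma}

\begin{proof}
The constant term of \eqref{eq:type3} is $d$, so after mirroring $d=1$. There are then $p$ negative and $p+2$ positive tangles, with $p\geq1$. If $\ell\leq p$ tangles equal $-1$, the coefficient of $u$ is
\[
r-1-|e_1|+e_1=2(p-\ell)+1.
\]
Hence $\ell=p$. So every negative tangle is $-1$, and the positive tangles $a_1,\dots,a_{p+2}$ are at least $2$. Thus
\[
(1-u)QS=\frac{\prod_i(1-u^{a_i})}{(1-u)^{p+1}}\Big(1-\frac{pu}{1-u}+\sum_i\frac{u^{a_i}}{1-u^{a_i}}\Big).
\]
Only one tangle is even, so $a_i+a_j\geq5$ for $i\neq j$. Put $A=\sum_i u^{a_i}$. Modulo $u^5$ we have $\prod_i(1-u^{a_i})\equiv1-A$ and $\sum_iu^{a_i}\prod_{j\neq i}(1-u^{a_j})\equiv A$, and therefore
\begin{equation}\label{eq:mod5}
(1-u)QS\equiv\frac{1-(p+1)u+puA}{(1-u)^{p+2}}\pmod{u^5}.
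\end{equation}
The coefficient of $u^2$ is
\[
\binom{p+3}{2}-(p+1)(p+2)=-\frac{(p-1)(p+2)}{2},
\]
which forces $p=1$. Now \eqref{eq:mod5} becomes
\[
1+u+(e_2-2)u^3+(3e_2+e_3-5)u^4.
\]
Since $e_2\leq1$, the coefficient bound gives first $e_2=1$ and then $e_3\geq1$. So the tangles are $-1,2,3,q$ in some order, with $q\geq3$ odd. Moves (b) and (c) merge $2$ and $-1$ into $-2$, and move (a) realizes every ordering of the three remaining tangles.
\end{proof}

\subsection{Balanced knots}

\begin{lemma}\label{lem:balanced}
No balanced Type 3 knot is an $L$-space knot.
\end{lemma}

\begin{proof}
Suppose that $K$ is one. Let $m$ be the least index with $e_m\neq0$. It exists because there is exactly one even tangle. The lowest term of \eqref{eq:type3} is $e_mu^m$, so after mirroring $e_m=1$. In particular $e_1=1$ if $m=1$, and $e_1=0$ otherwise. In both cases
\[
S=u^m+(e_1+e_{m+1})u^{m+1}+\cdots,
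\]
so the coefficient of $u^{m+1}$ in \eqref{eq:type3} is $r-1+e_{m+1}$. There are $r/2$ negative tangles, whence
\[
1\ \geq\ r-1+e_{m+1}\ \geq\ \frac r2-1\ \geq\ 1.
\]
Thus $r=4$ and $e_{m+1}=-2$. Both negative tangles equal $-(m+1)$, so $m+1$ is odd. One positive tangle is $m$. The other, $c$, is odd, and $c>m$ by the choice of $m$. In Lemma~\ref{lem:formula}(3) we have $w=3m+c-1$, and so
\[
\deg\Delta_K=\frac w2-m=\frac{c+m-1}{2}.
\]

In the cyclic order, the tangle $c$ has two neighbors, at least one of which is $-(m+1)$. By move (a),
\[
K=(c,-(m+1),a,b),\qquad\{a,b\}=\{m,-(m+1)\}.
\]
Changing $(c-m-1)/2$ crossings in the first tangle produces $K'=(m+1,-(m+1),a,b)$. Attach a flat band to $K'$ above the first two tangles, joining the top arc on their left to the top arc on their right. The opposite twists now cancel, leaving the split union of an unknot and $(a,b)=T(2,-1)$. This is a two-component unlink, so $K'$ is slice. A crossing change alters the slice genus by at most one, and hence
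\[
g_4(K)\leq\frac{c-m-1}{2}<\deg\Delta_K.
\]
This contradicts Theorem~\ref{thm:input}(2).
\end{proof}

The family in the last proof contains, for $m=2$ and $c=5$, the mirror of $(3,-5,3,-2)$. This is the knot which required a calculation of knot Floer homology in \cite{LM}.

By the reduction in Section~\ref{sec:presentations}, Lemmas~\ref{lem:type1}--\ref{lem:balanced} account for every $L$-space pretzel knot, and Theorem~\ref{thm:main} follows.

\end{document}
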